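\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Sharp global well-posedness for the periodic\\ fifth-order KP-I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Cauchy problem for the fifth-order KP-I equation
\[\partial_t u-\partial_x^5u-\partial_x^{-1}\partial_y^2u+u\partial_xu=0,\qquad (t,x,y)\in\R\times\T^2,\]
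with real data of zero $x$-mean and arbitrary size. We show that it is unconditionally globally well-posed in $H^{s,0}(\T^2)$ and in $H^s(\T^2)$ for every $s\ge1$. In particular, it is enough that $\partial_xu_0\in L^2$. The exponent $1$ is optimal: for $0<s<1$ there is norm inflation in both scales.
\end{abstract}

\section{Introduction}

The Kadomtsev--Petviashvili equations
\[\partial_t u+\partial_x^3u\pm\partial_x^{-1}\partial_y^2u+u\partial_xu=0\]
describe long waves of small amplitude which travel along the $x$ axis and vary slowly in $y$ \cite{KP}. With the plus sign (KP-II) there are no three-wave resonances, and Bourgain \cite{B} solved the periodic problem in $L^2$ by iteration. With the minus sign (KP-I) there are many resonances and iteration fails \cite{MST}. Ionescu, Kenig and Tataru \cite{IKT} reached the energy space on $\R^2$ by working on time intervals whose length depends on the frequency. On $\T^2$ this method led Zhang \cite{Z} to a Besov space slightly smaller than the energy space. The remaining logarithmic gap was recently closed by Bozgan and Radu \cite{BR}.

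This paper deals with the fifth-order KP-I equation
\begin{equation}\label{kp}
\partial_t u-\partial_x^5u-\partial_x^{-1}\partial_y^2u+u\partial_xu=0,\qquad (t,x,y)\in\R\times\T^2,
\end{equation}
where $\T=\R/2\pi\Z$. The $x$-mean of a solution has to be a constant $c$, and passing to $u(t,x+ct,y)-c$ makes it zero. All our functions are therefore real, with Fourier coefficients supported in
\[\Gamma:=\{\xi=(m,n)\in\Z^2:\ m\neq0\}.\]
Within this class, $H^{s,0}$ and $H^s$ are defined by the norms
\[\|u\|_{H^{s,0}}:=\||m|^s\widehat u\|_{\ell^2(\Gamma)},\qquad \|u\|_{H^s}:=\||\xi|^s\widehat u\|_{\ell^2(\Gamma)}.\]
Smooth solutions conserve the mass $\int u^2$ and the energy $\int(\partial_x^2u)^2+(\partial_x^{-1}\partial_yu)^2-\frac13u^3$. The corresponding energy space is $\mathbf E:=\{u\in H^{2,0}:\partial_x^{-1}\partial_yu\in L^2\}$.

I\'orio and Nunes \cite{IN} solved \eqref{kp} locally in $H^s$ for $s>2$. Global solutions of finite energy were constructed by Saut and Tzvetkov \cite{ST0,ST1} on $\R^2$ and $\T\times\R$, and by Ionescu and Kenig \cite{IK} on $\R\times\T$. On $\R^2$ and $\R\times\T$ the theory now reaches $L^2$ or below \cite{LX,GHF,KSS}. On $\R^2$, Patterson \cite{P}, building on Guo and Molinet \cite{GM}, proved unconditional uniqueness in $H^{s,0}$ for $s>0$. The torus behaves differently. The usual bilinear estimates fail there \cite{ST1}, and the flow is not semilinear \cite{R2,KSS}. The best well-posedness result on $\T^2$ that we know of is due to Robert \cite{R1}: the problem is globally well-posed in $\mathbf E$, with uniqueness in a short-time Bourgain space. He also indicates that his argument gives local well-posedness in $H^{s,0}$ for $s>3/2$. Our main result is the following.

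\begin{theorem}\label{thm1}
Let $s\ge1$, and let $X$ be $H^{s,0}$ or $H^s$.
\begin{itemize}
\item[(a)] For every $u_0\in X$, equation \eqref{kp} has a solution $u\in C(\R;X)$ with $u(0)=u_0$. It conserves the mass, and the map $u_0\mapsto u$ is continuous from $X$ to $C([-T,T];X)$ for every $T>0$.
\item[(b)] If two distributional solutions $u,\tilde u$ have norm at most $R$ in $L^\infty([0,T];H^{1,0})$, then
\[\sup_{0\le t\le T}\|u(t)-\tilde u(t)\|_{L^2}\le C(T,R)\|u(0)-\tilde u(0)\|_{L^2}.\]
In particular, the solution in (a) is unique in $L^\infty_{loc}(\R;H^{1,0})$.
\end{itemize}
\end{theorem}

Compared with $\mathbf E$, this removes one derivative in $x$ and all regularity in $y$. Since $\mathbf E\subset H^{1,0}$, it also makes the uniqueness in \cite{R1} unconditional. The condition $s\ge1$ cannot be weakened.

\begin{theorem}\label{thm2}
Let $0<s<1$, and let $X$ be $H^{s,0}$ or $H^s$. For every $\varepsilon>0$ there are a smooth solution $u$ of \eqref{kp} and a time $t\in(0,\varepsilon)$ such that $\|u(0)\|_X\le\varepsilon$ and $\|u(t)\|_X\ge1/\varepsilon$.
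\end{theorem}

Thus, for $s>0$, the problem is well-posed in either scale if and only if $s\ge1$. We do not treat $s\le0$. The bounds that we obtain on $\|u(t)\|_X$ are uniform on compact sets of data; we do not claim that they depend only on $t$ and $\|u_0\|_X$.

The threshold comes from the fact that three resonant waves of $x$-frequency $L$ and amplitude $L^{-s}$ exchange their mass in time $L^{s-1}$. To reach it we use the short-time scheme of \cite{IKT}, on the time scale $|m|^{-2}$ of \cite{R1}, together with a trilinear estimate which loses no derivative. This estimate is a discrete Loomis--Whitney inequality, in the line of \cite{IKT,Z,KS,KSS}. As in the work of Bozgan and Radu \cite{BR} on the third-order equation, we avoid logarithmic losses by treating the low frequencies together and by summing dyadic blocks at a fixed time.

The main difficulty is global existence. The only finite conserved quantity at our disposal is the mass, which lies a full derivative below the threshold. We use an almost conserved quantity, in the spirit of the $I$-method of \cite{CKSTT1}. Its weight is comparable to
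\[\min\big\{N^{-2}(m^4+n^2/m^2),\ m^2\big\},\]
so that it is small on any given $u_0\in H^{1,0}$ when $N$ is large. Where resonances with the large part of the solution occur, $m$ times the weight is chosen to be a function of the dispersion relation alone. This gives the cancellation that we need.

For Theorem \ref{thm2} we construct arbitrarily long chains of almost resonant triads in $\Z^2$ from units of real quadratic fields, and we show by a virial argument that mass moves up these chains. A Pell equation was used in \cite{R2} to produce single resonant triads on an irrational torus. Deducing norm growth from a finite resonant system is the strategy of \cite{CKSTT2}.

Section \ref{s2} sets up the function spaces and Section \ref{s3} contains the dyadic estimates. The energy and bilinear estimates are derived from them in Sections \ref{s4} and \ref{s5}. The two theorems are proved in Sections \ref{s6} and \ref{s7}.

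\paragraph*{Notations}
The measure on $\T^2$ is normalized, and $\|\cdot\|$ is the norm of $\ell^2(\Gamma)$. We write $[z]$ for the integer part of a real number $z$, and $\langle z\rangle=(1+z^2)^{1/2}$. The letters $M,K$ denote numbers in $\{1,2,4,\dots\}$. The operators $P_M$, $P_{\le M}$ and $\tilde P_M$ restrict a function on $\Gamma$ to $M\le|m|<2M$, to $|m|<2M$ and to $M/2\le|m|<2M$. We put
\[v:=n/m,\qquad \omega(\xi):=m^5+n^2/m,\qquad \nu:=1/200.\]

A \emph{triad} is a triple $(\xi_1,\xi_2,\xi_3)\in\Gamma^3$ with sum zero. A subscript $i$ on a symbol or a weight means evaluation at $\xi_i$. We let $m_*$ and $m_{\min}$ be the largest and the smallest of the $|m_i|$. The set of triads is $\cT$, and $\cT_M$ is the subset where $M\le m_*<2M$. On $\cT_M$, at least two of the $|m_i|$ lie in $[M/2,2M)$. For a triad we set
\[\Omega:=\omega_1+\omega_2+\omega_3,\quad \alpha:=m_1^2+m_1m_2+m_2^2=\tfrac12\sum m_i^2,\quad \sigma:=\frac{n_1m_2-n_2m_1}{m_1m_2m_3},\quad \Pi:=|m_1m_2m_3|.\]
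Then $\frac34m_*^2\le\alpha\le m_*^2$ and $\frac12m_{\min}m_*^2\le\Pi\le m_{\min}m_*^2$. A direct computation gives
\begin{equation}\label{res}
\Omega=m_1m_2m_3(5\alpha-\sigma^2),\qquad v_1-v_2=\sigma m_3,\quad v_2-v_3=\sigma m_1,\quad v_3-v_1=\sigma m_2.
\end{equation}
Finally, $\varpi:=\langle\Omega/m_*^2\rangle^\nu$. For an interval $J$ and functions $a,b,c$ on $J\times\Gamma$, we define a function on $\cT$ by
\[\cI_J(a,b,c):=\int_Je^{it\Omega}a(t,\xi_1)b(t,\xi_2)c(t,\xi_3)\,dt.\]

\section{Function spaces and first properties}\label{s2}

\subsection{Definitions}
A \emph{solution} on a compact interval $I$ is a function $u\in L^\infty(I;H^{1,0})$ which satisfies \eqref{kp} in the sense of distributions. Its \emph{profile} is $a(t,\xi):=e^{-it\omega(\xi)}\widehat u(t,\xi)$. We have $a(t,-\xi)=\overline{a(t,\xi)}$, and \eqref{kp} becomes
\begin{equation}\label{prof}
\partial_ta(t,-\xi_3)=\frac{im_3}2\sum_{\xi_1+\xi_2=-\xi_3}e^{it\Omega}a(t,\xi_1)a(t,\xi_2).
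\end{equation}
After a modification on a null set of times, every coordinate $a(\cdot,\xi)$ is Lipschitz. This defines $u(t)$ for all $t\in I$, and by Fatou's lemma the $H^{1,0}$ bound holds for all $t$.

For an interval $J$, an exponent $0<\beta<1$ and $a:J\to\ell^2(\Gamma)$, we use the scale invariant Sobolev norms
\[[a]_{\beta,J}^2:=|J|^{2\beta-1}\iint_{J^2}\frac{\|a(t)-a(t')\|^2}{|t-t'|^{1+2\beta}}\,dt\,dt',\qquad \|a\|_{\beta,J}:=|J|^{-1/2}\|a\|_{L^2(J;\ell^2)}+[a]_{\beta,J}.\]
For $0<\delta\le1$ and $a:I\to\ell^2(\Gamma)$ with continuous coordinates, the short-time norm is given by
\[[a]_{F_\delta(I)}:=\sup_M\ \sup_{J\subset I,\ |J|\le\delta M^{-2}}M^\nu[P_Ma]_{4/7,J},\qquad \|a\|_{F_\delta(I)}:=\sup_{t\in I}\|a(t)\|+[a]_{F_\delta(I)}.\]
We write $F$ when $\delta$ and $I$ are clear. This norm does not increase if we shrink $\delta$ or $I$, or if we multiply $a$ by a function of $\xi$ of modulus at most $1$.

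Let $\kappa\ge1$. An even weight $w:\Gamma\to(0,\infty)$ is \emph{$\kappa$-admissible} if
\begin{equation}\label{adm}
w_3\le\kappa\,|m_3|^{1-\nu}\varpi\,(w_1+w_2)\qquad\text{on }\cT.
\end{equation}
The weights $1$, $|m|$ and $|\xi|$ are $1$-admissible. If $w$ is $\kappa$-admissible, so is $\min(w,c)$ for every constant $c>0$.

\subsection{Basic properties}
Let $g_J$ be the mean of $g$ on $J$. The Sobolev and Poincar\'e inequalities on the unit interval give
\begin{equation}\label{sob}
\sup_{t,t'\in J}\|a(t)-a(t')\|\ls[a]_{4/7,J},\qquad \|g-g_J\|_{3/7,J}\ls[g]_{3/7,J}\le[g]_{4/7,J}.
\end{equation}
If $J$ is cut into $p$ equal intervals $J_i$, then $\sum_i[g]^2_{3/7,J_i}\le p^{1/7}[g]^2_{3/7,J}$, and so
\begin{equation}\label{cut}
\sum_i[g]_{3/7,J_i}\le p^{4/7}[g]_{3/7,J}.
\end{equation}
We also have
\begin{equation}\label{dbl}
[a]_{F_\delta}\ls[a]_{F_{\delta/2}}.
\end{equation}
Indeed, two points of $J$ at distance at most $|J|/4$ lie together in the left, middle or right half of $J$. The other pairs are handled by applying \eqref{sob} on these halves.

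\begin{lemma}\label{loc}
Put $c_M(a,t):=\|\tilde P_Ma(t)\|+M^{-\nu}\|a\|_F$. Then $\sum_Mc_M(a,t)^2\ls\|a\|_F^2$ for all $t\in I$. If $t\in J\subset I$ and $|J|\le\delta M^{-2}$, then
\[\|P_{\le M}a\|_{4/7,J}\ls\|a\|_F,\qquad\|\tilde P_Ma\|_{4/7,J}\ls c_M(a,t).\]
\end{lemma}
\begin{proof}
The first claim is clear. For the others, use $[P_Ka]_{4/7,J}\le K^{-\nu}[a]_F$ for $K\le M$, together with \eqref{sob}.
\end{proof}

\subsection{Linear estimate}
A primitive of an element of $H^{-3/7}(\R)$ lies in $H^{4/7}_{loc}(\R)$. After rescaling $J$ to $(0,1)$, we apply this to the coordinates of $\mathbf 1_J\partial_ta$ and sum the squares. By duality, if $a$ has Lipschitz coordinates, then
\begin{equation}\label{lin}
[P_Ka]_{4/7,J}\ls\sup_g\Big|\int_J\sum_\xi\partial_ta(t,-\xi)g(t,\xi)\,dt\Big|.
\end{equation}
Here the supremum is over all $g=P_Kg$, finitely supported in $\xi$, with $\|g\|_{3/7,J}\le1$.

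\section{Dyadic estimates}\label{s3}

The estimates of this section rest on the next lemma. Notice that the smallest frequency is not localized in it.

\begin{lemma}\label{count}
Let $K\le M$ and $\Lambda\ge1$. Let $\cS$ be the set of triads in $\cT_M$ with $|m_3|\ge K$ and $|\Omega|\le\Lambda M^2$. For nonnegative $f_1,f_2\in\ell^2(\Gamma)$ and $g\in\ell^2(\Z\times\Gamma)$ of norm one,
\begin{equation}\label{ecount}
\sum_{\cS}f_1(\xi_1)f_2(\xi_2)\,g\big([\Omega/M^2],\xi_3\big)\ls\min\big\{\Lambda^{1/2},\ \Lambda^{5/12}(M/K)^{1/2},\ M^{5/4}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
By the reflection $n\mapsto-n$ we may restrict the sum to $\sigma\ge0$. We may also fix an index $i$ and restrict to $|m_i|=m_{\min}$. Let $\cS'\subset\cS$ be a set of such triads on which $k_1\le m_{\min}\le k_2$, where $1\le k_1\le k_2$.

Apply the Cauchy--Schwarz inequality first with $\xi_1$ fixed, and then in $\xi_1$. This bounds the sum over $\cS'$ by
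\[\Big(\sum_{\xi_2}\sum_{j,\xi_3'}f_2(\xi_2)^2g(j,\xi_3')^2\,\#Z\Big)^{1/2}\le\sup(\#Z)^{1/2}.\]
Here $Z=Z(\xi_2,j,\xi_3')$ is the set of $\xi_1$ for which both triads $(\xi_1,\xi_2,\xi_3)$ and $(\xi_1,\xi_2',\xi_3')$ belong to $\cS'$ and $[\Omega'/M^2]=j$. Primes refer to the second triad.

We first show that
\begin{equation}\label{cm}
\text{$m_1$ takes }\ls\min\Big\{k_2,\ 1+\frac{\Lambda}{k_1M}\Big\}\text{ values on }Z.
\end{equation}
According as $i=1$, $2$ or $3$, the number $|m_1|$, $|m_1+m_3'|$ or $|m_1+m_2|$ is at most $k_2$. This gives the first bound. By \eqref{res} and $\sigma\ge0$, every triad of $\cS'$ satisfies
\begin{equation}\label{sig}
|\sigma-\sqrt{5\alpha}|\le\frac{|\Omega|}{\Pi\sqrt{5\alpha}}\ls\frac{\Lambda}{m_{\min}M}.
\end{equation}
Let $h_m(k):=(k+m)\sqrt{k^2+km+m^2}$. Using \eqref{res} again,
\[v_2-v_3'=\sigma(m_1+m_2)+\sigma'(m_1+m_3')=\sqrt5\,\big(h_{m_2}+h_{m_3'}\big)(m_1)+O(\Lambda/k_1).\]
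The left-hand side is fixed. For all real $k$,
\[h_m'(k)=\frac{4k^2+5km+3m^2}{2\sqrt{k^2+km+m^2}}\gs|m|,\]
and at least one of $|m_2|,|m_3'|$ is $\ge M/2$. This proves \eqref{cm}.

Now fix $m_1$. Then $n_1=m_1v_3'-\sigma'm_1m_2'$, and $\sigma'^2$ lies in an interval of length $M^2/\Pi'$. So $\sigma'$ lies in an interval of length $M/\sqrt{\Pi'}$, and
\begin{equation}\label{cn1}
\text{$n_1$ takes }\ls M^2k_2^{1/2}/|m_3'|\text{ values.}
\end{equation}

\noindent\textbf{Case A: $|\Omega|\le\alpha\Pi$ on $\cS'$.}
Here $\sigma'\gs M$, so $\sigma'$ lies in an interval of length $O(M/\Pi')$. Hence $n_1$ takes $O(M/|m_3'|)$ values, which is $O(1)$ unless $i=3$. If $i=3$, then \eqref{sig} and $n_1=m_1v_2+\sigma m_1m_3$ show that $n_1$ takes $O(\Lambda)$ values. In every case,
\[\#Z\ls\min\Big\{k_2,\ 1+\frac\Lambda{k_1M}\Big\}\min\Big\{\frac MK,\ \Lambda\Big\}.\]
With $k_1=1$ and $k_2=2M$ we get $\#Z\ls\Lambda$ and $\#Z\ls M^2$. These give the first and third bounds in \eqref{ecount}. For the second, split into $m_{\min}\le\Lambda^{1/3}$ and $m_{\min}>\Lambda^{1/3}$. The latter part is empty unless $M\gs\Lambda^{1/3}$, so $\#Z\ls\Lambda^{1/3}M/K$ on both parts.

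\medskip
\noindent\textbf{Case B: $|\Omega|>\alpha\Pi$ on $\cS'$.}
Here $m_{\min}\ls k_*:=\min(M,\Lambda/M^2)$, and in particular $k_*\gs1$. On a dyadic piece $m_{\min}\sim k$, \eqref{cm} and \eqref{cn1} give $\#Z\ls k^{3/2}M^2/\max(k,K)$. We sum the square roots over $k\ls k_*$. The square of the result is at most a constant times
\[\min\big\{k_*^{1/2}M^2,\ k_*^{3/2}M\cdot M/K\big\}.\]
Finally, $k_*^{1/2}M^2\ls\min(\Lambda,M^{5/2})$ and $k_*^{3/2}M\le(\Lambda/M^2)^{5/6}M^{2/3}M=\Lambda^{5/6}$.
\end{proof}

\begin{proposition}\label{tri}
Let $K\le M$ and $|J|=\delta M^{-2}$, with $0<\delta\le1$. Then
\begin{align}
\sum_{\cT_M,\ |m_3|\ge K}\varpi\,|\cI_J(a,b,c)|&\ls\delta^\nu M^{-2}(M/K)^{1/2}\|a\|_{4/7,J}\|b\|_{4/7,J}\|c\|_{3/7,J},\label{t1}\\
\sum_{\cT_M}\varpi\,|\cI_J(a,b,c)|&\ls\delta^\nu M^{-2}\|a\|_{4/7,J}\|b\|_{4/7,J}\|c\|_{4/7,J},\label{t2}\\
\sum_{\cT_M}|\cI_J(a,b,c)|&\ls M^{1/4}\|a\|_{4/7,J}\|b\|_{4/7,J}\|c\|_{L^2(J;\ell^2)}.\label{t3}
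\end{align}
\end{proposition}

\begin{proof}
Rescale $J$ to $(0,1)$. Extend $a$ and $b$ boundedly to $H^{4/7}(\R;\ell^2)$. Extend $c$ by zero, which is a bounded operation in $H^{3/7}$. Let $f_1,f_2,f_3$ be the moduli of the Fourier transforms in time of these extensions. Then
\[|\cI_J(a,b,c)|\ls|J|\int_{\tau_1+\tau_2+\tau_3=-\delta\Omega/M^2}f_1(\tau_1,\xi_1)f_2(\tau_2,\xi_2)f_3(\tau_3,\xi_3).\]
Restrict $f_i$ to $\langle\tau_i\rangle\sim L_i$, with $L_i$ dyadic, and normalize these pieces in $L^2$. Let $S$ be the sum of the resulting integrals over the triads in \eqref{t1}. Put $L:=\max L_i$. Only triads with $|\Omega|\le\Lambda M^2$ contribute, where $\Lambda:=CL/\delta$.

The part of the integral where $\tau_1\in[j_1,j_1+1)$ and $\tau_2\in[j_2,j_2+1)$ is at most
\[\|f_1(\cdot,\xi_1)\|_{L^2(j_1,j_1+1)}\|f_2(\cdot,\xi_2)\|_{L^2(j_2,j_2+1)}\ g([\Omega/M^2],\xi_3),\]
where $g(j,\xi):=\|f_3(\cdot,\xi)\|_{L^2(|\tau+j_1+j_2+\delta j|\le3)}$ has $\ell^2$ norm $O(\delta^{-1/2})$. We apply Lemma \ref{count} and sum over $j_1,j_2$. This bounds $S$ by $\delta^{-1/2}(L_1L_2)^{1/2}$ times the right-hand side of \eqref{ecount}. The second entry of the minimum gives
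\begin{equation}\label{S1}
S\ls\delta^{-1}(L_1L_2L)^{1/2}\Lambda^{-1/12}(M/K)^{1/2}.
\end{equation}
We may also drop the condition $|m_3|\ge K$ and let the index of the largest $L_i$ play the role of $3$. The first entry of the minimum then gives
\begin{equation}\label{S2}
S\ls\delta^{-1}(L_1L_2L_3)^{1/2}.
\end{equation}
If $L=L_3$ we use \eqref{S1} and $L_3\le\Lambda$. Otherwise we take the geometric mean of \eqref{S1} and \eqref{S2} with weights $1/7$ and $6/7$. In both cases,
\[S\ls\delta^{-1}\Lambda^{-1/84}(M/K)^{1/2}(L_1L_2)^{4/7}L_3^{3/7}.\]
Since $\varpi\Lambda^{-1/84}\ls\Lambda^{-\nu}\ls\delta^\nu L^{-\nu}$, we can sum over $L_1,L_2,L_3$ and obtain \eqref{t1}.

For \eqref{t2}, permute the indices so that $|m_3|=m_*$, and use \eqref{t1} with $K=M$. For \eqref{t3}, we do not decompose $f_3$, and we use the third entry in \eqref{ecount}, which does not depend on $\Lambda$. We get $S\ls\delta^{-1/2}(L_1L_2)^{1/2}M^{5/4}$. It remains to note that $4/7>1/2$ and $|J|^{1/2}\delta^{-1/2}=M^{-1}$.
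\end{proof}

\section{Energy estimates}\label{s4}

In this section $I=[t_0,t_1]$ has length at most $\delta\le1$, and $F=F_\delta(I)$. No constant depends on $\delta$.

\begin{lemma}\label{trig}
We have
\begin{align}
\sum_\cT|\cI_I(a,b,c)|&\ls|I|^\nu\|a\|_F\|b\|_F\|c\|_F,\label{g1}\\
\sum_{\cT_M}|\cI_I(a,b,c)|&\ls M^{5/4}\|a\|_F\|b\|_F\|c\|_{L^2(I;\ell^2)}.\label{g2}
\end{align}
\end{lemma}
\begin{proof}
In \eqref{g1} we may assume that $|m_1|=m_{\min}$. On $\cT_M$ we can then replace $a,b,c$ by $P_{\le M}a,\tilde P_Mb,\tilde P_Mc$. If $|I|\le\delta M^{-2}$, then \eqref{t2} and Lemma \ref{loc} bound the sum over $\cT_M$ by $(|I|M^2)^\nu M^{-2}\|a\|_F\|b\|_F\|c\|_F$, which is summable in $M$. For the other $M$, cut $I$ into intervals of length between $\delta M^{-2}/2$ and $\delta M^{-2}$. The same estimates give the bound
\[\delta^{\nu-1}\|a\|_F\int_Ic_M(b,t)c_M(c,t)\,dt.\]
We sum over $M$ inside the integral and use $\delta^{\nu-1}|I|\le|I|^\nu$.

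For \eqref{g2}, cut $I$ into $M^2$ equal intervals, and use \eqref{t3} and the Cauchy--Schwarz inequality.
\end{proof}

Let $a$ be the profile of a smooth solution and let $w$ be an even weight of polynomial growth. Symmetrizing \eqref{prof}, we find
\begin{equation}\label{enid}
\|wa(t_1)\|^2-\|wa(t_0)\|^2=\frac i3\sum_\cT\Psi\,\cI_I(a,a,a),\qquad\Psi:=m_1w_1^2+m_2w_2^2+m_3w_3^2.
\end{equation}
We first consider weights of the form
\begin{equation}\label{W}
w=W(r),\qquad 0<W(z)\le W(cz)\le c^\gamma W(z)\quad\text{for all }c,z\ge1,
\end{equation}
where $r(\xi)=|m|$ or $r(\xi)=|\xi|$. They are $2^\gamma$-admissible.

\begin{proposition}\label{en}
Let $a$ be the profile of a smooth solution and let $w$ be as in \eqref{W}. Then
\[\big|\|wa(t_1)\|^2-\|wa(t_0)\|^2\big|\ls_\gamma|I|^\nu\|ra\|_F\|wa\|_F^2.\]
When $w=|\xi|$, the factor $\|ra\|_F$ can be replaced by $\|ma\|_F$.
\end{proposition}
\begin{proof}
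Suppose that $r_1\le r_2,r_3$. Then $|r_2-r_3|\le r_1$, and so
\[|\Psi|=|m_1(w_1^2-w_3^2)+m_2(w_2^2-w_3^2)|\ls_\gamma\big(|m_1|+|m_2|r_1/r_2\big)w_2w_3\ls r_1w_2w_3.\]
When $w=|\xi|$, the middle bound equals $|m_1|w_2w_3+|m_2|w_1w_3$. Now apply \eqref{g1}.
\end{proof}

\begin{proposition}\label{dif}
Let $a,\tilde a$ be the profiles of two solutions, with $\|ma\|_F+\|m\tilde a\|_F<\infty$. Then $e:=a-\tilde a$ satisfies
\[\big|\|e(t_1)\|^2-\|e(t_0)\|^2\big|\ls|I|^\nu\|m(a+\tilde a)\|_F\|e\|_F^2.\]
\end{proposition}
\begin{proof}
We integrate $\partial_t|e(t,\xi_3)|^2$ over $I$ and then sum in $\xi_3$. By \eqref{prof}, the increment of $\|e\|^2$ is the real part of $\sum_\cT im_3\,\cI_I(a+\tilde a,e,e)$. This series converges absolutely by \eqref{g1}. We may therefore symmetrize in $\xi_2,\xi_3$, which replaces $m_3$ by $-m_1/2$. Then we apply \eqref{g1} again.
\end{proof}

We come to the almost conserved quantity. For $N\ge1$ define
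\[G(z):=\min\{z/N^2,\ z^{3/5}\},\qquad\psi:=\min\{G(|\omega|),\ 1000|m|^3\},\qquad w_N:=\big(\psi/|m|+N^{-\nu}\big)^{1/2}.\]
Put $\lambda:=(m^4+v^2)^{1/2}$, so that $|\omega|=|m|\lambda^2$, and put $p:=\min\{\lambda/N,|m|\}$. Since $|\omega|^{3/5}\ge|m|^3$,
\begin{equation}\label{wN}
\psi\sim|m|p^2,\qquad w_N\sim p+N^{-\nu/2},\qquad\frac{|m|}N\le\frac{m^2}{\max(N,|m|)}\le w_N\ls|m|.
\end{equation}
Moreover $w_N(\xi)\to0$ as $N\to\infty$, for each $\xi$. Here and below, constants do not depend on $N$.

\begin{lemma}\label{weight}
The weight $w_N$ is $\kappa_0$-admissible for an absolute constant $\kappa_0$. Its symbol $\Psi$ in \eqref{enid} satisfies $|\Psi|\ls m_*^3$ and
\begin{equation}\label{sym}
|\Psi|\ls p_1p_2p_3+\frac{|\Omega|}{\max(N,m_*)^2}.
\end{equation}
\end{lemma}

\begin{proof}
To check \eqref{adm}, assume that $|m_1|\ge|m_2|$, so that $|m_1|\ge m_*/2$. Let $\Lambda:=\langle\Omega/m_*^2\rangle$. By \eqref{res} we have $|\sigma|\ls m_*+\Lambda^{1/2}$, and hence $\lambda_3\ls\lambda_1+m_*\Lambda^{1/2}$. Thus
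\[p_3\ls p_1+\min\{|m_3|,\ \Lambda^{1/2}m_*/N\}\le p_1+|m_3|^{1-\nu}\varpi\,(m_*/N)^\nu.\]
If $m_*\le\sqrt N$, then $(m_*/N)^\nu\le N^{-\nu/2}$. Otherwise $p_1\gs\min(m_*^2/N,m_*)\ge\max(1,m_*/N)\ge(m_*/N)^\nu$. This proves admissibility.

The constant $N^{-\nu}$ does not contribute to $\Psi$, because $\sum m_i=0$. By symmetry we may assume that $0<k:=m_1\le m_2$ and $m_3=-m_*$. Then
\[\Psi=\psi_1+\psi_2-\psi_3,\qquad\Omega=|\omega_1|+|\omega_2|-|\omega_3|,\]
and $|\Psi|\ls m_*^3$ is clear. Write $N_*:=\max(N,m_*)$ and $E:=|\Omega|/N_*^2$. Call $\xi$ \emph{outer} if $G(|\omega|)>1000|m|^3$, and \emph{inner} otherwise. We use four facts, in which $j\in\{2,3\}$.
\begin{itemize}
\item[(i)] $|G(|\omega_2|)-G(|\omega_3|)|\ls|\omega_1|/N_*^2+E$. Indeed $|\omega_j|\ge m_*^5/32$, and $G'\le4N_*^{-2}$ in that range.
\item[(ii)] If $\xi_j$ is outer, then $\lambda_j\ge\sqrt{1000}\,|m_j|\max(N,|m_j|)\ge7m_*N_*$.
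\item[(iii)] If $|\sigma|\ge4m_*$, then $|\Omega|\sim km_*^2\sigma^2$. If also $|\sigma|\gs N_*$, then $E\gs km_*^2$.
\item[(iv)] $|\lambda_2-\lambda_3|\le k(2m_*+|\sigma|)$ and $|\lambda_1-\lambda_j|\le m_*(m_*+|\sigma|)$, by \eqref{res}. Also $\lambda_j\ge m_*^2/4$.
\end{itemize}

\noindent\textbf{Case A: $m_*|\sigma|\ge16\min(\lambda_2,\lambda_3)$.}
Then $|\sigma|\ge4m_*$, and all three $\lambda_i$ are $O(m_*|\sigma|)$. By (iii), $|\omega_1|\ls|\Omega|$ and $k^3\ls|\Omega|/m_*^2$. Hence $\psi_1\ls\min(|\omega_1|/N^2,k^3)\ls E$. If $\xi_2$ and $\xi_3$ are inner, (i) gives $|\psi_2-\psi_3|\ls E$. If one of them is outer, then $|\sigma|\gs N_*$ by (ii), so that $m_*^3-m_2^3\ls km_*^2\ls E$. Together with (i), this again gives $|\psi_2-\psi_3|\ls E$.

\medskip
\noindent\textbf{Case B: $m_*|\sigma|<16\min(\lambda_2,\lambda_3)$.}
By (iv), $\lambda_1\ls\lambda_2\sim\lambda_3$, so $p_1\ls p_2\sim p_3$. Moreover $\lambda_2/\lambda_3$, $m_2/m_*$ and their inverses are at most $1+Ck/m_*$. The same is then true of $\psi_2/\psi_3$, because $G(z)\le G(cz)\le cG(z)$ for $c\ge1$. Therefore
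\[|\Psi|\ls kp_2p_3\le km_*^2.\]
This proves \eqref{sym} if $p_1=k$. So assume that $\lambda_1<Nk$. Then $k<N$, $|\omega_1|\le N^5$ and $\psi_1=|\omega_1|/N^2=kp_1^2$. There are three possibilities.

If some $\xi_j$ is outer, then (ii) and (iv) give $7m_*N_*\le2m_*N_*+m_*|\sigma|$. Hence $E\gs km_*^2\gs|\Psi|$, by (iii).

If both $\xi_j$ are inner and $|\omega_2|,|\omega_3|\le N^5$, then $m_*\le N$ and $\Psi=\Omega/N^2$. So $|\Psi|=E$.

If both are inner and some $|\omega_j|>N^5$, then $N^3<1000m_*^3$, and so $p_2,p_3\gs m_*$. By (i), $|\Psi|\ls kp_1^2+E\ls p_1p_2p_3+E$.
\end{proof}

\begin{proposition}\label{almost}
Let $a$ be the profile of a smooth solution with $\|a\|_F\le2R$ and $\|w_Na\|_F\le2$. Then
\[\big|\|w_Na(t_1)\|^2-\|w_Na(t_0)\|^2\big|\le C\|w_Na\|_F^3+C_RN^{-1/8}.\]
\end{proposition}

\begin{proof}
We use \eqref{enid}. By \eqref{g1}, the triads on which the first term on the right of \eqref{sym} is the larger one contribute $O(\|w_Na\|_F^3)$. Put $B:=0$ on these triads and $B:=\Psi/\Omega$ on the others. Then $B$ is symmetric and, with $N_M:=\max(N,M)$,
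\[|B|\ls\min\{N_M^{-2},\ M^3/|\Omega|\}\qquad\text{on }\cT_M.\]
After an integration by parts in time, the rest of \eqref{enid} is
\begin{equation}\label{ibp}
\frac13\Big[\sum_\cT Be^{it\Omega}a(t,\xi_1)a(t,\xi_2)a(t,\xi_3)\Big]_{t_0}^{t_1}-\sum_\cT B\,\cI_I(a,a,\partial_ta).
\end{equation}
From now on constants may depend on $R$. By \eqref{wN} and the hypotheses,
\[\|\tilde P_Ma\|_F\ls\beta_M:=\min\{1,\ N_M/M^2\}.\]

For the boundary terms we apply the third bound of Lemma \ref{count}, with $g(j,\cdot)$ independent of $j$ for $|j|\ls\Lambda$ and zero otherwise. It shows that the sum of $\prod_i|a(t,\xi_i)|$ over the triads of $\cT_M$ with $\langle\Omega/M^2\rangle\sim\Lambda$ is $O(\Lambda^{1/2}M^{5/4}\beta_M^2)$. So the boundary terms are bounded by
\[\sum_M\sum_{\Lambda\text{ dyadic}}\min\{N_M^{-2},M/\Lambda\}\,\Lambda^{1/2}M^{5/4}\beta_M^2\ls\sum_MM^{7/4}N_M^{-1}\beta_M^2\ls N^{-1/8}.\]

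Next we estimate $P_K\partial_ta$ by \eqref{prof}, duality and \eqref{g2}. On $\cT_M$, one of $|m_1|,|m_2|$ is at least $M/2$. Both are if $|m_3|<2K\le M/2$. Hence
\[\|P_K\partial_ta\|_{L^2(I;\ell^2)}\ls K\Big(K^{5/4}\beta_K+\sum_{M\ge4K}M^{5/4}\beta_M^2\Big)\ls KN_K^{5/8}.\]
By \eqref{g2} again, the last sum in \eqref{ibp} is bounded by
\[\sum_MN_M^{-2}M^{5/4}\beta_M\|P_{\le M}\partial_ta\|_{L^2(I;\ell^2)}\ls\sum_MM^{1/4}N_M^{-3/8}\ls N^{-1/8}.\qedhere\]
\end{proof}

\section{Short-time bilinear estimates}\label{s5}

We now show that, for solutions, the short-time norms are controlled by $L^\infty_t\ell^2$ norms. It is essential that $\delta$ depends on the solution only through its mass. In this section $I$ is any compact interval and $F=F_\delta(I)$.

\begin{proposition}\label{bil}
Let $w$ be $\kappa$-admissible. Suppose that $e$ has Lipschitz coordinates and that
\[\partial_te(t,-\xi_3)=\frac{im_3}2\sum_{\xi_1+\xi_2=-\xi_3}e^{it\Omega}a(t,\xi_1)b(t,\xi_2).\]
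Then $[we]_F\ls\kappa\,\delta^\nu\big(\|wa\|_F\|b\|_F+\|a\|_F\|wb\|_F\big)$.
\end{proposition}

\begin{proof}
Let $J\subset I$ with $|J|\le\delta K^{-2}$, and let $g=P_Kg$. By \eqref{lin} and \eqref{adm}, it suffices to show that for all $a,b$,
\[\sum_{M\ge K}\sum_{\cT_M}\varpi\,|\cI_J(a,b,g)|\ls\delta^\nu K^{-2}\|a\|_F\|b\|_F\|g\|_{3/7,J}.\]
We normalize the three norms to $1$. If $|J|\le\delta M^{-2}$, then \eqref{t1} and Lemma \ref{loc} bound the inner sum by $\delta^\nu M^{-2}(M/K)^{1/2}$. These terms add up to $O(\delta^\nu K^{-2})$.

For the other $M$, cut $J$ into at most $(M/K)^2$ equal intervals $J_i$ of length between $\delta M^{-2}/2$ and $\delta M^{-2}$. On $J_i$ write $g=(g-g_{J_i})+g_{J_i}$. By \eqref{t1}, \eqref{sob} and \eqref{cut}, the first parts contribute at most a constant times
\[\delta^\nu M^{-2}(M/K)^{1/2}\sum_i[g]_{3/7,J_i}\le\delta^\nu K^{-2}(M/K)^{-5/14},\]
which is summable. For the means we use \eqref{t2}. They contribute at most a constant times
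\[\delta^{\nu-1}\int_J\|g(t)\|\,q_M(t)\,dt,\]
where $q_M:=1$ for $M\le2K$, and $q_M(t):=c_M(a,t)c_M(b,t)$ for $M\ge4K$. In the latter case we used that $|m_1|,|m_2|\ge M/2$. We conclude because $\sum_{M\ge K}q_M(t)\ls1$ and $\int_J\|g\|\le|J|\le\delta K^{-2}$.
\end{proof}

To apply this to an arbitrary solution, we must know beforehand that its short-time norm is finite. We obtain this by an integration by parts in time, a device used for unconditional uniqueness in \cite{BIT}.

\begin{lemma}\label{fin}
The profile of any solution on $I$ satisfies $\|a\|_{F_1(I)}<\infty$.
\end{lemma}

\begin{proof}
Constants here depend on $\|u\|_{L^\infty H^{1,0}}$. We prove that
\begin{equation}\label{hol}
\|P_K(a(t+h)-a(t))\|\ls(Kh)^{3/4}\qquad\text{for }0<h\le K^{-2}.
\end{equation}
This gives $[P_Ka]_{4/7,J}\ls K^{-3/4}$ for $|J|\le K^{-2}$, and hence the lemma.

Let $A(t,m):=\|a(t,m,\cdot)\|_{\ell^2_n}$. Uniformly in $t$, we have $mA\in\ell^2$, and so $A\in\ell^1$ and $|m|^{1/2}A\in\ell^{4/3}$. By \eqref{prof}, $|\partial_ta(t,m,n)|\le D(t,m):=|m|(A*A)(t,m)$, and $D$ is bounded in $\ell^2_m$. Take a finitely supported $g=P_Kg\in\ell^2(\Gamma)$ of norm one, and let $B(m):=\|g(m,\cdot)\|_{\ell^2_n}$. We must bound $\sum_\cT m_3\,\cI_{[t,t+h]}(a,a,g)$, which converges absolutely.

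Fix $m_1,m_2,m_3$ and $\Sigma\ge1$. By \eqref{res}, a given $n_3$ occurs in $O(\Sigma|m_1m_2|)$ triads with $|\sigma|\le\Sigma$, and likewise for the other indices. Summing over these triads and using the Cauchy--Schwarz inequality, we get
\begin{align}
\sum|a(\xi_1)a(\xi_2)g(\xi_3)|&\ls(\Sigma|m_1m_2|)^{1/2}A(m_1)A(m_2)B(m_3),\label{f1}\\
\sum|\partial_ta(\xi_1)a(\xi_2)g(\xi_3)|&\ls\Sigma|m_1||m_2m_3|^{1/2}D(m_1)A(m_2)B(m_3).\label{f2}
\end{align}
Put $\Sigma_0:=4m_*/(K\sqrt h)$. Then $\Sigma_0\ge\max(4m_*,h^{-1/2})$.

For the triads with $|\sigma|\le\Sigma_0$ we use \eqref{f1}. If, say, $|m_1|\ge|m_2|$, then $(m_*|m_1m_2|)^{1/2}\ls|m_1||m_2|^{1/2}$. By Young's inequality their contribution is at most a constant times
\[hK(K\sqrt h)^{-1/2}\sup_t\big(\|mA\|_{\ell^2}\||m|^{1/2}A\|_{\ell^{4/3}}\big)\|B\|_{\ell^{4/3}}\ls(Kh)^{3/4}.\]
For the triads with $\Sigma/2<|\sigma|\le\Sigma$, where $\Sigma=2^j\Sigma_0$ and $j\ge1$, we have $|\Omega|\sim\Pi\Sigma^2$. We integrate by parts in time. By \eqref{f1} the boundary terms are $O(\Sigma^{-3/2}A(m_1)A(m_2)B(m_3))$, and they add up to $O(h^{3/4})$. By \eqref{f2} the new integrands are $O(K^{1/2}\Sigma^{-1}D(m_1)A(m_2)B(m_3))$, up to exchanging $1$ and $2$. Their integrals add up to $O(h)$. This proves \eqref{hol}.
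\end{proof}

\begin{corollary}\label{apr}
For $R,\kappa\ge1$ there is $\delta=\delta(R,\kappa)\in(0,1]$ with the following property. Let $a,\tilde a$ be the profiles of two solutions on $I$ whose $L^2$ norms stay below $R$, and let $w$ be $\kappa$-admissible. Then
\[\|a\|_F\le2R,\qquad\|wa\|_F\le2\sup_I\|wa(t)\|,\qquad\|a-\tilde a\|_F\le2\sup_I\|a(t)-\tilde a(t)\|.\]
\end{corollary}

\begin{proof}
The function $y(\delta):=[a]_{F_\delta}$ is nondecreasing, and it is finite by Lemma \ref{fin}. Proposition \ref{bil} gives $y(\delta)\le C\delta^\nu(R+y(\delta))^2$. In particular $y(\delta)\to0$ as $\delta\to0$. Suppose that $y(\delta/2)\le R$. Then $y(\delta)\ls R$ by \eqref{dbl}, and so $y(\delta)\le C'\delta^\nu R^2\le R$ provided that $C'\delta^\nu R\le1$. By induction over dyadic scales, $y(\delta)\le R$ for all such $\delta$.

For bounded $w$, Proposition \ref{bil} now gives $[wa]_F\le C\kappa\delta^\nu R\|wa\|_F<\infty$. For small $\delta$ the right-hand side is at most $\frac12\|wa\|_F$, which gives the second bound. For general $w$, apply this to $\min(w,c)$ and let $c\to\infty$. In the same way, $[a-\tilde a]_F\le C\delta^\nu\|a+\tilde a\|_F\|a-\tilde a\|_F$ gives the third bound.
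\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s6}

By the symmetry $(t,x)\mapsto(-t,-x)$ it is enough to consider positive times. The only earlier result on \eqref{kp} that we use is the classical local theory. We write $H^\infty:=\bigcap_sH^s$.

\begin{theorem}[\cite{IN}]\label{IN}
For $u_0\in H^\infty$, equation \eqref{kp} has a unique solution $u\in C([0,T];H^\infty)$ with $u(0)=u_0$, where $T>0$ depends only on an upper bound for $\|u_0\|_{H^3}$.
\end{theorem}

\subsection{Global well-posedness for smooth data}

\begin{proposition}\label{glob}
Smooth solutions are global. Let $T>0$ and let $\cK\subset H^\infty$ be precompact in $H^{1,0}$. Then the solutions with data in $\cK$ are bounded in $C([0,T];H^{1,0})$. For $w$ as in \eqref{W} they satisfy
\begin{equation}\label{prop}
\sup_{0\le t\le T}\|wa(t)\|\le C(T,\cK,\gamma)\|wa(0)\|,
\end{equation}
where in the case $r=|\xi|$ we also assume that $\cK$ is bounded in $H^1$.
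\end{proposition}

\begin{proof}
Let $R\ge1$ bound the $L^2$ norms of the data, and hence of the solutions. Let $\delta:=\delta(R,\kappa_0)$ and $k:=[T/\delta]+1$. Put $Q(t):=\|w_Na(t)\|^2$. Suppose that the solution exists on $[0,t]\subset[0,T]$ and that $Q\le\eta\le1$ there. We cut $[0,t]$ into $k$ equal intervals and apply Corollary \ref{apr} and Proposition \ref{almost} on each. This gives
\[Q(t)\le Q(0)+k\big(C\eta^{3/2}+C_RN^{-1/8}\big).\]
Fix $\eta\le1$ such that $kC\eta^{1/2}\le1/4$. We have $w_N\ls|m|$ and $w_N\to0$ pointwise, so $Q(0)\to0$ as $N\to\infty$, uniformly on $\cK$. We can therefore fix $N$ such that $Q(0)\le\eta/4$ on $\cK$ and $kC_RN^{-1/8}\le\eta/4$. Then $Q(t)\le3\eta/4$. By continuity, $Q\le\eta$ on the part of $[0,T]$ where the solution exists. By \eqref{wN}, $\|u(t)\|_{H^{1,0}}\le N$ there.

Next, Proposition \ref{en} and Corollary \ref{apr} give, on any interval $I=[t_0,t_1]$ of length at most $\delta(R,2^\gamma)$,
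\[\sup_I\|wa\|^2\le\|wa(t_0)\|^2+C_\gamma|I|^\nu\sup_I\|ra\|\,\sup_I\|wa\|^2.\]
When $r=|m|$ or $w=|\xi|$, the factor $\sup_I\|ra\|$ can be replaced by $N$. Iterating over short intervals gives \eqref{prop} in these cases. In particular the $H^1$ norm stays bounded, and the same iteration then gives \eqref{prop} for all weights with $r=|\xi|$. With $\cK=\{u_0\}$ and $w=|\xi|^3$, Theorem \ref{IN} shows that the solution exists on all of $[0,T]$.
\end{proof}

\subsection{Uniqueness}
Let $u,\tilde u$ be as in Theorem \ref{thm1}(b), with $R\ge1$, and let $e$ be the difference of their profiles. Take $\delta=\delta(R,1)$ and $I=[t_0,t_1]$ with $|I|\le\delta$. By Corollary \ref{apr}, $\|ma\|_F+\|m\tilde a\|_F\le4R$ and $\|e\|_F\le2\sup_I\|e\|$. Proposition \ref{dif} gives
\[\sup_I\|e\|^2\le\|e(t_0)\|^2+CR|I|^\nu\sup_I\|e\|^2.\]
If $|I|$ is small in terms of $R$, then $\sup_I\|e\|\le2\|e(t_0)\|$. Iteration proves (b).

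\subsection{Existence}
Write the norm of $X$ as $\|r^s\widehat u\|$, and let $\cK\subset H^\infty$ be precompact in $X$. Following \cite{KT}, we bound $\cK$ in a slightly stronger norm. Choose $z_j\ge1$ with $z_{j+1}\ge2z_j$ and $\sum_{r\ge z_j}r^{2s}|\widehat u_0|^2\le8^{-j}$ for all $u_0\in\cK$ and $j\ge1$. Let $W_0(z_j):=2^j$. Take $\log W_0$ affine in $\log z$ between these points, and constant for $z\le z_1$. Then $w:=r^sW_0(r)$ satisfies \eqref{W} with $\gamma=s+1$, and $\|w\widehat u_0\|$ is bounded on $\cK$.

By Proposition \ref{glob} and part (b), two solutions with data in $\cK$ satisfy, for every $z\ge1$,
\[\sup_{0\le t\le T}\|u(t)-\tilde u(t)\|_X\le C(T,\cK)\big(z^s\|u_0-\tilde u_0\|_{L^2}+W_0(z)^{-1}\big).\]
Since $W_0(z)\to\infty$, the smooth flow sends Cauchy sequences of $X$ to Cauchy sequences of $C([0,T];X)$. As $H^\infty$ is dense in $X$, it extends to a continuous map from $X$ to $C([0,T];X)$. The equation and the conservation of mass pass to the limit, and the extensions for different $T$ agree. This proves (a).\qed

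\section{Proof of Theorem \ref{thm2}}\label{s7}

\subsection{A chain of almost resonant triads}
The identities \eqref{res} hold for real frequencies as well. The shear $(m,n)\mapsto(m,n+cm)$ leaves $\Omega$ unchanged, and the dilation $(m,n)\mapsto(qm,q^3n)$ multiplies it by $q^5$.

\begin{lemma}\label{chain}
Let $d\ge1$. For every $\rho$ in a dense subset of $(1,\infty)$ there are a sequence $L\to\infty$ and points $\zeta_j=(m_j,n_j)\in\Gamma$, $0\le j\le d$, depending on $L$, with the following properties. Put $\gamma_j:=\zeta_{j+1}-\zeta_j$ for $j<d$, and $\cS:=\{\pm\zeta_j,\pm\gamma_j\}$.
\begin{itemize}
\item[(i)] $m_j/L\to\rho^j$, and the $4d+2$ points of $\cS$ have distinct first coordinates.
\item[(ii)] $\Omega_j:=\Omega(\zeta_j,\gamma_j,-\zeta_{j+1})\to0$.
\item[(iii)] Let $\eta,\eta'\in\cS$ with $\eta+\eta'\ne0$. Unless $(\eta,\eta',-\eta-\eta')$ is a permutation of one of the triads $\pm(\zeta_j,\gamma_j,-\zeta_{j+1})$, we have $|\Omega(\eta,\eta',-\eta-\eta')|\gs L^5$.
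\end{itemize}
Implicit constants depend on $\rho$ and $d$.
\end{lemma}

\begin{proof}
Take $r\in\Q$ with $5r^2>1$. Put $\theta:=2+(5r^2-1)^{-1}$, and define $\rho>1$ by $\rho+\rho^{-1}=\theta$. These numbers $\rho$ are dense in $(1,\infty)$. We have
\[5(\theta-1)(\theta-2)=\Big(\frac{5r}{5r^2-1}\Big)^2,\qquad\Delta:=\theta^2-4=\frac{20r^2-3}{(5r^2-1)^2}.\]
The equation $x^2+3z^2=20y^2$ has no nonzero integer solution, by descent modulo $5$. So $\Delta$ is not a rational square. Thus $\Q(\rho)$ is a real quadratic field, in which $\rho^{-1}$ is the conjugate of $\rho$.

Let $\Theta\to+\infty$ through the units of norm one of this field, and set
\[\mu_j:=\rho^j\Theta+\rho^{-j}\Theta^{-1},\qquad\pi_j:=\mu_j\mu_{j+1}.\]
The number $\mu_j$ is the trace of $\rho^j\Theta$. Hence it is rational, with denominator bounded independently of $\Theta$. One checks that
\[\mu_j^2+\mu_{j+1}^2=\theta\pi_j-\Delta,\qquad\mu_j\mu_{j+2}-\mu_{j+1}^2=\Delta.\]
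A triad with first coordinates $(\mu_j,\mu_{j+1}-\mu_j,-\mu_{j+1})$ therefore has
\[\sqrt{5\alpha}\,(\mu_{j+1}-\mu_j)=\sqrt{5\big((\theta-1)\pi_j-\Delta\big)\big((\theta-2)\pi_j-\Delta\big)}=b_1\pi_j+b_0+\frac{b_{-1}}{\pi_j}+O(\Theta^{-4}).\]
Here $b_1=\sqrt{5(\theta-1)(\theta-2)}$, $b_0$ and $b_{-1}$ are rational and depend only on $r$. Define
\[V_j:=\sum_{0\le i<j}(b_1\pi_i+b_0)+\frac{b_{-1}}\Delta\,\frac{\mu_{j+1}}{\mu_j}.\]
Then $V_{j+1}-V_j=b_1\pi_j+b_0+b_{-1}/\pi_j$. By \eqref{res}, the triad containing $(\mu_j,\mu_jV_j)$ and $-(\mu_{j+1},\mu_{j+1}V_{j+1})$ has $|\sigma|=\sqrt{5\alpha}+O(\Theta^{-5})$, and so $\Omega=O(\Theta^{-1})$. The rational numbers $\mu_j$ and $\mu_jV_j$, $0\le j\le d$, have a common denominator $q$ independent of $\Theta$. We take
\[\zeta_j:=(q\mu_j,\ q^3\mu_jV_j),\qquad L:=q\Theta.\]
Then (ii) holds. So does (i), once we discard the finitely many $\rho$ for which two of the numbers $\rho^j$, $\rho^j(\rho-1)$ coincide.

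It remains to prove (iii). We have $V_j/\Theta^2\to b(\rho^{2j}-1)$, where
\[b:=\frac{b_1\rho}{\rho^2-1},\qquad b^2=\frac{5(\rho^2-\rho+1)}{(\rho+1)^2}.\]
By shear invariance, $L^{-5}\Omega(\eta,\eta',-\eta-\eta')$ converges to the value of $\Omega$ obtained on replacing each $\zeta_j$ by $(\rho^j,b\rho^{3j})$. This limit is a rational function of $\rho$. As we may discard finitely many $\rho$, it suffices to show that this function is not identically zero for the pairs in (iii).

Suppose that it is. Then $5\alpha=\sigma^2$, so $\alpha$ is $\rho^2-\rho+1$ times the square of a rational function. Let $f$ be the ratio of the first coordinates of $\eta$ and $\eta'$. Up to exchanging $\eta$ and $\eta'$, we have $f=\pm\rho^k$ or $f=\pm\rho^k(\rho-1)$, with $k\in\Z$. Since $\alpha$ is a square times $f^2+f+1$, the zeros of odd order of $f^2+f+1$ are exactly $e^{\pm i\pi/3}$. On the other hand, $f^2+f+1$ has $2\deg f$ zeros. They are not real, and they are simple because all critical points of $f$ are real. Hence $\deg f=1$, and evaluation at $e^{i\pi/3}$ leaves only
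\[f=-\rho^{\pm1},\qquad f=\rho-1,\qquad f=-(\rho-1)/\rho.\]
These correspond to the pairs excluded in (iii), and to $\{\eta,\eta'\}=\pm\{\gamma_j,-\gamma_{j+1}\}$. The last pair is the image of $\pm\{\zeta_j,-\zeta_{j+1}\}$ under $(m,n)\mapsto((\rho-1)m,(\rho^3-1)n)$. So it has $\sigma^2/(5\alpha)=(\rho^3-1)^2/(\rho-1)^6\neq1$, a contradiction.
\end{proof}

\subsection{Reduction to a finite system}
Fix $d$ and $\rho$ as in Lemma \ref{chain}. Put $k_j:=m_{j+1}-m_j$ and $A:=\varepsilon_0L^{-s}$, where $0<s<1$ and $\varepsilon_0>0$ is fixed. If we keep only the triads of the chain in \eqref{prof}, we get the following system for the amplitudes $z_j$ at $\zeta_j$ and $c_j$ at $\gamma_j$:
\begin{equation}\label{ode}
\dot z_j=-im_j\big(e^{it\Omega_{j-1}}z_{j-1}c_{j-1}+e^{-it\Omega_j}z_{j+1}\bar c_j\big),\qquad\dot c_j=-ik_je^{-it\Omega_j}z_{j+1}\bar z_j.
\end{equation}
Terms with an index out of range are omitted. The system conserves $\sum|z_j|^2+\sum|c_j|^2$. Let $U(t)$ be the real trigonometric polynomial with spectrum in $\cS$ whose profile is given by the $z_j$ and $c_j$.

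\begin{lemma}\label{approx}
Suppose that the data of \eqref{ode} are $O(A)$, and let $u$ be the smooth solution of \eqref{kp} with $u(0)=U(0)$. For every fixed $C_0$, we have $\|u(t)-U(t)\|_{L^2}\ls A^2L^{-4}$ for $0\le t\le C_0/(LA)$.
\end{lemma}

\begin{proof}
Let $U_\eta$ be the component of $U$ with frequency $\eta$. Put
\[V:=-\sum\frac{m+m'}{2\,\Omega(\eta,\eta',-\eta-\eta')}\,U_\eta U_{\eta'}.\]
The sum is over the ordered pairs to which the lower bound in Lemma \ref{chain}(iii) applies, and $m,m'$ are their first coordinates. Then $V=O(A^2L^{-4})$. When we insert $U+V$ in \eqref{kp}, the quadratic terms in $U$ cancel: those of the chain by \eqref{ode}, and the others by the choice of $V$. What remains comes from $\partial_x(UV)$, from $\partial_x(V^2)$, and from differentiating the amplitudes in $V$. It is $O(A^3L^{-3})$. Since $\partial_x(U+V)=O(LA)$, the $L^2$ energy identity for $e:=u-U-V$ gives
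\[\frac{d}{dt}\|e\|_{L^2}^2\ls LA\|e\|_{L^2}^2+A^3L^{-3}\|e\|_{L^2}.\]
As $e(0)=-V(0)$, Gronwall's lemma concludes the proof.
\end{proof}

We rescale \eqref{ode} by setting
\[z_j=A\sqrt{m_j/L}\,X_j(\tau),\qquad c_j=iA\sqrt{k_j/L}\,Y_j(\tau),\qquad\tau=\sqrt{\rho^{3d+1}(\rho-1)}\,LA\,t.\]
Bounded values of $\tau$ correspond to times $t=O(L^{s-1})$, which tend to $0$. As $L\to\infty$, the coefficients of the rescaled system converge, locally uniformly in $\tau$, to those of
\begin{equation}\label{lim}
X_j'=g_{j-1}Y_{j-1}X_{j-1}-g_j\bar Y_jX_{j+1},\qquad Y_j'=-g_j\bar X_jX_{j+1},\qquad g_j:=\rho^{3(j-d)/2}.
\end{equation}
For fixed data, the solutions converge as well.

\begin{lemma}\label{vir}
Take $X_0(0)=1$, $X_j(0)=0$ for $j\ge1$, and $Y_j(0)=(1+g_j^{-2})^{1/2}$. Then the solution of \eqref{lim} is real and $\sum X_j^2=1$. If $d$ exceeds an absolute constant, then $\sum_jjX_j(d/10)^2\ge d/100$.
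\end{lemma}

\begin{proof}
The first claim is clear. Put $T_j:=\sum_{i\le j}X_i^2\le1$ and $\kappa_j:=g_jY_j$. Both $T_j$ and $Y_j^2$ have derivative $-2\kappa_jX_jX_{j+1}$. Hence $\kappa_j^2=1+g_j^2T_j\le2$. We have $(\sum jX_j^2)'=2\mathcal P$, where $\mathcal P:=\sum_{j<d}\kappa_jX_jX_{j+1}$. In the derivative of $\mathcal P$ the terms containing $X_jX_{j+2}$ cancel, and we find
\begin{align*}
\mathcal P'&=\sum_{j<d}\Big(\kappa_j^2(X_j^2-X_{j+1}^2)-g_j^2X_j^2X_{j+1}^2\Big)\\
&=X_0^2-X_d^2+\sum_{j<d}g_j^2\Big(h_j-h_{j+1}+\tfrac12(X_j^2-X_{j+1}^2)^2\Big),
\end{align*}
where $h_j:=X_j^2(T_j-\frac12X_j^2)\in[0,X_j^2]$. The $g_j$ increase with $j$ and are at most $1$. So summation by parts gives
\[\mathcal P'\ge X_0^2-2X_d^2.\]
Since $|X_0'|\le\sqrt2$, we have $X_0\ge1/2$ on $[0,1/3]$. Also
\[\Big(\sum2^jX_j^2\Big)'=2\sum2^j\kappa_jX_jX_{j+1}\le3\sum2^jX_j^2,\]
so $X_d^2\le2^{-d}e^{3\tau}\le e^{-d/3}$ on $[0,d/10]$. As $\mathcal P(0)=0$, we get $\mathcal P\ge-de^{-d/3}$ on $[0,1/3]$, and $\mathcal P\ge\frac1{12}-de^{-d/3}$ on $[1/3,d/10]$. Integrating, $\sum jX_j(d/10)^2\ge d/60-O(1)$.
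\end{proof}

\subsection{Conclusion}
\textbf{The space $H^{s,0}$.}
Let $\varepsilon_0:=\varepsilon/3$, and fix $R>1$ with $\varepsilon_0R^{1/200}>1/\varepsilon$. For large $d$, choose $\rho$ in Lemma \ref{chain} such that $R\le\rho^d\le2R$. Then $\rho-1\le C_R/d$. Take the data of Lemma \ref{vir}, for which $Y_j(0)^2\le1+(2R)^3$. As $L\to\infty$,
\[\|u(0)\|^2_{H^{s,0}}\to2\varepsilon_0^2\Big(1+\sum_{j<d}\big(\rho^j(\rho-1)\big)^{2s+1}Y_j(0)^2\Big)\le2\varepsilon_0^2\big(1+C_Rd^{-2s}\big).\]
Since $s>0$, we can fix $d$ so large that this is at most $4\varepsilon_0^2<\varepsilon^2$ and that Lemma \ref{vir} applies. Let $t$ correspond to $\tau=d/10$. By Lemmas \ref{approx} and \ref{vir} and Jensen's inequality,
\[\liminf_{L\to\infty}\|u(t)\|^2_{H^{s,0}}\ge\varepsilon_0^2\sum_j\rho^{j(2s+1)}X_j(d/10)^2\ge\varepsilon_0^2\rho^{d/100}>\varepsilon^{-2}.\]
As $t\to0$, any large $L$ in the sequence gives the result.

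\medskip
\noindent\textbf{The space $H^s$.}
Take $d=1$ and any $\rho$ given by Lemma \ref{chain}. After a shear with an integer parameter, we may assume that $|n_1|\le m_1$. Then $|\zeta_1|\sim L$. Since $\Omega_0\to0$, the triad has $|\sigma|\sim L$, and \eqref{res} gives $|\zeta_0|\sim L^3$. In the rescaled version of \eqref{ode}, take $X_1(0)=1$, $X_0(0)=L^{-2s}$ and $Y_0(0)=0$. Then $\|u(0)\|_{H^s}\le C\varepsilon_0$, and we fix $\varepsilon_0:=\varepsilon/C$.

Put $\tilde X:=L^{2s}X_0$ and $\tilde Y:=L^{2s}Y_0$. The system for $(\tilde X,\tilde Y,X_1)$ converges to
\[\tilde X'=-g_0\overline{\tilde Y}X_1,\qquad\tilde Y'=-g_0\overline{\tilde X}X_1,\qquad X_1'=0.\]
Hence $\tilde X(\tau)\to\cosh(g_0\tau)$. The error in Lemma \ref{approx} is $o(AL^{-2s})$. So, for each fixed $\tau$,
\[\liminf_{L\to\infty}\|u(t)\|_{H^s}\ge\liminf_{L\to\infty}|\zeta_0|^s|\widehat u(t,\zeta_0)|\gs\varepsilon_0\cosh(g_0\tau),\]
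with a constant independent of $\tau$. We choose first $\tau$ and then $L$ large.\qed

\end{document}
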